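\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\skp}[2]{\langle#1,#2\rangle}
\newcommand{\Lf}{L_{\mathrm{f}}}
\newcommand{\Lc}{L_{\mathrm{c}}}
\newcommand{\Ls}{L_{\mathrm{St}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\allowdisplaybreaks

\title[Spectral clusters of the Lam\'e and Stokes operators]{Sharp $L^p$ bounds for spectral clusters of the
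Lam\'e and Stokes operators on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal $L^2$--$L^p$ bounds, $2\leq p\leq\infty$, for spectral clusters of isotropic elasticity
and of the Stokes operator on smooth bounded domains in $\R^n$, $n\geq 2$. For a traction-free boundary the
critical exponent is $\frac{2n}{n-2}$, and Rayleigh waves show that the bounds are sharp on every domain. For a
clamped boundary and for the no-slip Stokes operator it is $\frac{6n+4}{3n-4}$, as for the Laplacian. The main
tool is a lossless $L^p$ estimate for Helmholtz quasimodes whose boundary values are bounded but need not vanish.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the $L^p$ norms of high-frequency eigenfunctions of the Lam\'e and Stokes systems.
Let $\Omega\subset\R^n$, $n\geq 2$, be a bounded domain with smooth boundary $\Gamma$. An isotropic elastic body
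occupying $\Omega$ is described by the quadratic form
\begin{equation}\label{eq:form}
  \int_\Omega \lambda\,|\dv u|^2+\frac{\mu}{2}\,|\nabla u+\nabla u^T|^2\,dx
  \qquad\text{in } L^2(\Omega,\rho\,dx;\C^n),
\end{equation}
where $\rho,\lambda,\mu\in C^\infty(\ov\Omega)$ satisfy $\rho>0$, $\mu>0$ and $n\lambda+2\mu>0$ on $\ov\Omega$.
The form domain $H^1$ gives the Lam\'e operator $\Lf$ with traction-free boundary, and $H^1_0$ gives the operator
$\Lc$ with clamped boundary. The Stokes operator $\Ls$ belongs to the form $\int_\Omega|\nabla u|^2$ on
$\{u\in H_0^1:\dv u=0\}$ and acts in the $L^2$-closure of this space. For each of these operators $L$ we ask
how the $L^2$--$L^p$ norm of the spectral projection
$$
  \Pi_\tau(L):=1_{[\tau,\tau+1)}(\sqrt L)
$$
grows as $\tau\to\infty$. Any such bound applies in particular to eigenfunctions with eigenvalue $\tau^2$. We
abbreviate $\beta=\beta(p):=\frac12-\frac1p$.

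\medskip

For scalar second order operators this question has been answered. The case of closed manifolds is due to
Sogge~\cite{So88}. A boundary may carry whispering gallery modes, which violate Sogge's bounds~\cite{Gri}, and
the correct exponent becomes
$$
  \sigma_W(p):=\max\Big\{\frac{3n-2}{6}\,\beta,\; n\beta-\frac12\Big\}.
$$
The two terms agree at $q_n:=\frac{6n+4}{3n-4}$. Smith and Sogge~\cite{SS07} proved the bound $\tau^{\sigma_W(p)}$
for $n=2$, and for large $p$ if $n\geq 3$. The remaining cases were settled very recently by Gao, Zhang and
Zhang~\cite{GZZ}; see also~\cite{GMSZZ} for the ball. We recall these results in Theorems~\ref{thm:Sogge}
and~\ref{thm:scalar}.

For the Lam\'e operator with constant coefficients on $\R^n$, estimates of this kind can be reduced to scalar
ones by separating pressure and shear waves, see~\cite{Cos,KKLS}. A boundary converts these two waves into each
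other, and a free boundary carries Rayleigh surface waves in addition. In the Stokes system the pressure couples
the components nonlocally. We know of no earlier sharp bound up to the boundary for $\Lf$, $\Lc$ or $\Ls$ with
$2<p<\infty$; Sobolev's inequality only gives $\tau^{n\beta}$. Our first result shows that free elastic bodies
obey a different law than the Laplacian, with exponent
$$
  \sigma_R(p):=\max\Big\{\frac n2\,\beta,\; n\beta-\frac12\Big\}.
$$

\begin{thm}\label{thm:free}
Assume that on each component of $\Gamma$ the coefficient $\lambda$ either has no zero or vanishes identically.
Then for all $2\leq p\leq\infty$
$$
  \|\Pi_\tau(\Lf)\|_{L^2(\Omega)\to L^p(\Omega)}\les\tau^{\sigma_R(p)}\qquad(\tau\geq1).
$$
For no such body and no $p$ can the right hand side be replaced by $o(\tau^{\sigma_R(p)})$.
\end{thm}

The assumption holds for all homogeneous materials and whenever $\lambda>0$. The critical exponent is
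$\frac{2n}{n-2}$, so the critical estimate in three dimensions is $\|u\|_{L^6}\les\tau^{1/2}\|u\|_{L^2}$. Below
this exponent, and for $p>2$, elastic clusters are strictly larger than scalar ones, whatever the shape of
$\Omega$. The other two operators have no surface waves.

\begin{thm}\label{thm:clamped}
Let $L=\Lc$ or $L=\Ls$. Then for all $2\leq p\leq\infty$
\begin{equation}\label{eq:W}
  \|\Pi_\tau(L)\|_{L^2(\Omega)\to L^p(\Omega)}\les\tau^{\sigma_W(p)}\qquad(\tau\geq1).
\end{equation}
The right hand side cannot be replaced by $o(\tau^{\sigma_W(p)})$ if $p\geq q_n$. If $\Omega$ is a ball and the
coefficients are constant, the same is true for every $p$.
\end{thm}

The method also covers clamped plates and acoustic media with a discontinuous speed of sound.

\begin{cor}\label{cor}
The estimate~\eqref{eq:W} holds for all $2\leq p\leq\infty$ in the following cases.
\begin{itemize}
\item[(i)] $L=(\Delta^2)^{1/2}$, where $\Delta^2$ has the form domain $H_0^2(\Omega)$.
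\item[(ii)] $L=-\rho^{-1}\Delta$ with Dirichlet conditions, where $\Sigma\subset\Omega$ is a smooth compact
hypersurface without boundary, $\rho$ is smooth and positive on the closure of each component of
$\Omega\setminus\Sigma$, and the two one-sided limits of $\rho$ differ at every point of $\Sigma$.
\end{itemize}
\end{cor}

In the proofs we split a cluster into approximate solutions of scalar Helmholtz equations. These satisfy no
homogeneous boundary condition, so the scalar theory does not apply to them directly. The following estimate
closes this gap. Here $H^j_h$ is the Sobolev space with norm $\sum_{|\alpha|\leq j}\|(h\partial)^\alpha w\|_{L^2}$
and $N$ is the inner unit normal.

\begin{thm}\label{thm:tame}
Let $k\in C^\infty(\ov\Omega)$ be positive and let $w=w_h$ be a family of functions such that, as $h\to0$,
$$
  \|w\|_{H^j_h(\Omega)}+h^{-1}\|(h^2\Delta+k^2)w\|_{H^j_h(\Omega)}\les_j1\qquad\text{for all }j\in\N_0 .
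$$
Assume that either $\|w\|_{H^j_h(\Gamma)}\les_j 1$ for all $j$, or
$\|h\partial_Nw\|_{H^j_h(\Gamma)}\les_j h^{1/2}$ for all $j$. Then
\begin{equation}\label{eq:tame}
  \|(h\partial)^\alpha w\|_{L^p(\Omega)}\les h^{-\sigma_W(p)}
  \qquad\text{for all }\alpha\in\N_0^n,\ 2\leq p\leq\infty.
\end{equation}
\end{thm}

The second alternative is an easy consequence of the scalar theory. Under the first one, an expansion in
Dirichlet eigenfunctions leads to the sum $\sum_{j\les 1/h}(1+|j-1/h|)^{-1}$ and loses a logarithm. We avoid this
loss by regarding a tangential coordinate as time and the boundary values as a source term, to which the
Christ--Kiselev lemma applies.

\begin{rem}~
\begin{itemize}
\item[(a)] The preprint~\cite{GZZ} enters only through the scalar bound at $q=q_n$. Our proofs work with any
$q\in(2,\infty)$ such that $\frac12\leq n\beta(q)\leq1$ and the scalar bound $\tau^{n\beta(q)-1/2}$ is known.
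Thus~\cite{SS07} alone yields Theorem~\ref{thm:free} for $n=2,3,4$ and Theorem~\ref{thm:clamped} for $n=2$, as
well as~\eqref{eq:W} for $n=3$, $p\geq5$.
\item[(b)] Grazing pressure waves behave like Dirichlet waves where $\lambda\neq0$ and like Neumann waves where
$\lambda=0$. We do not treat the transition between the two cases, which explains the assumption in
Theorem~\ref{thm:free}.
\item[(c)] Several of our tools are well known. For Rellich identities we refer to~\cite{HT} in the case of
eigenfunctions and to~\cite{DKV,FKV} in the case of the static Lam\'e and Stokes systems. A space variable serves
as time in~\cite{KTZ,SS07}, and the Christ--Kiselev lemma links $L^2$ estimates with $L^q$ estimates
in~\cite{SS00}. The microlocal description of Rayleigh waves goes back to Taylor~\cite{Tay}; Rayleigh quasimodes
are constructed in~\cite{SV,Han}. Mandel and Scheider~\cite{MS} bound evanescent waves at a flat interface by
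tangential restriction estimates and a one-dimensional inequality in the normal variable.
Section~\ref{sec:large} uses a curved version of this argument.
\end{itemize}
\end{rem}

The paper is organized as follows. In Section~\ref{sec:dec} we decompose a cluster into scalar waves and derive
the relations between their boundary values. In Section~\ref{sec:main} we list the results quoted from the
literature, state the essential estimates (Propositions~\ref{prop:clamped}--\ref{prop:sharp}) and deduce
Theorems~\ref{thm:free},~\ref{thm:clamped} and Corollary~\ref{cor}. Theorem~\ref{thm:tame} is proved in
Section~\ref{sec:tame}, and each of the last five sections proves one proposition.

\medskip

We use the following notation. Functions depend on a small parameter $h$, which may be restricted to a sequence,
and constants in $\les$ do not depend on $h$. For functions on $\Omega$ and $\Gamma$, respectively,
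$w=O(h^\nu)$ and $f=O_\Gamma(h^\nu)$ mean that the $H^j_h$ norm is $\les_jh^\nu$ for \emph{every} $j$. Near
$\Gamma$ we use the coordinates $(x,y)\in\Gamma\times[0,y_0)$, where $y$ is the distance to $\Gamma$. There
$N=\nabla y$, and we extend $N$ smoothly to $\ov\Omega$. We put $\zeta:=-ih\nabla$ and $D:=N\cdot\zeta$, so that
$D=-ih\partial_y$ near $\Gamma$. The trace on $\Gamma$ is denoted by $\gamma$. The cutoffs
$\chi,\eta\in C_c^\infty([0,y_0))$ equal $1$ near $0$, and $\supp\chi$ is taken as small as needed. By scaling,
\begin{equation}\label{eq:trace}
\begin{aligned}
  w=O(h^\nu)&\implies\gamma w=O_\Gamma(h^{\nu-1/2}),\\
  f=O_\Gamma(h^\nu)&\implies \eta(y/h)f,\ (y/h)\eta(y/h)f=O(h^{\nu+1/2}).
\end{aligned}
\end{equation}
A symbol is an $h$-independent element of $\bigcup_jS^j(T^*\Gamma)$, and $\Op$ is a semiclassical quantization on
$\Gamma$ with $\Op(1)=I$, see~\cite[Chapter~14]{Zw}. We identify a covector $\xi\in T^*_x\Gamma$ with a vector in
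$\R^n$ orthogonal to $N$.

\section{The decomposition into scalar waves}\label{sec:dec}

Let $k\in C^\infty(\ov\Omega)$ be positive. We call $w$ a \emph{$k$-wave} if
$$
  w=O(1),\qquad(\zeta^2-k^2)w=O(h).
$$
It is \emph{tame} if $\gamma w=O_\Gamma(1)$, and it is a \emph{Neumann wave} if $\gamma Dw=O_\Gamma(h^{1/2})$.
These are the two alternatives in Theorem~\ref{thm:tame}. Near $\Gamma$ we have
$$
  \zeta^2-k^2=D^2-R(y)+hP_1 .
$$
Here $P_1$ is a semiclassical differential operator of first order, and $R(y)$ is a symmetric second order
operator in $L^2(\Gamma)$ with principal symbol $r=k^2-|\xi|_y^2$ and $R(0)=k^2+h^2\Delta_\Gamma$. For a symbol
$a$ we define
$$
  w_a:=\chi(y)\Op(a)w .
$$
Commutators gain a factor $h$. Hence, if $w$ is a $k$-wave, so are $w_a$, $\zeta_iw$ and all products of $w$ with
smooth functions.

For functions on $\Gamma$ we write $f\equiv g$ if $f-g=O_\Gamma(h^{1/2})$. By~\eqref{eq:trace}, traces of waves
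are $O_\Gamma(h^{-1/2})$, and such functions $f$ satisfy $\Op(a)\Op(b)f\equiv\Op(ab)f$. We therefore write $af$
for $\Op(a)f$. Modulo $\equiv$, we may compute with symbols as with ordinary factors. For example,
$\gamma D^2w\equiv r\gamma w$ for every $k$-wave.

\begin{lem}\label{lem:Rellich}
For $w\in H^2(\Omega)$ put $[w]:=\|w\|_{H^1_h}+h^{-1}\|(\zeta^2-k^2)w\|_{L^2}$. Then
\begin{equation}\label{eq:Rellich}
  \big|\,\|\gamma Dw\|_{L^2(\Gamma)}^2+\skp{R(0)\gamma w}{\gamma w}\big|\les[w]^2 .
\end{equation}
For $k$-waves $w$ this has two consequences.
\begin{itemize}
\item[(i)] If $w$ is tame, then all $\zeta^\alpha w$ are tame.
\item[(ii)] If $a\in C_c^\infty(\{|\xi|<k\})$, then $w_a$ is tame.
\end{itemize}
\end{lem}

\begin{proof}
Since $[\chi w]\les[w]$, we may assume that $w$ is smooth and supported in $\{y<y_0\}$. With norms and inner
products in $L^2(\Gamma)$,
$$
  \frac{d}{dy}\big(\|Dw\|^2+\skp{Rw}{w}\big)
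  =\frac2h\Real\big(i\skp{(D^2-R)w}{Dw}\big)+\skp{R'w}{w}.
$$
Integration in $y$ gives~\eqref{eq:Rellich}. If $w$ is tame, we apply~\eqref{eq:Rellich} to $w_a$ with
$a=\langle\xi\rangle^j$ and get $\gamma Dw=O_\Gamma(1)$. So all $\zeta_iw$ are tame, and (i) follows by induction.
For (ii) we apply~\eqref{eq:Rellich} to $w_b$ with $b=a/\sqrt r$. The quantities
$\skp{R(0)\gamma w_b}{\gamma w_b}$ and $\|a\gamma w\|^2$ differ by $\les h\|\gamma w\|^2\les1$. Hence
$\|a\gamma w\|\les1$, and the same holds with $a\langle\xi\rangle^j$ in place of $a$.
\end{proof}

The next lemma describes evanescent waves.

\begin{lem}\label{lem:ev}
Let $w$ be a $k$-wave, let $a$ be a symbol supported in $\{|\xi|\geq(1+\eps)k\}$ for some $\eps>0$, and put
$\kappa:=(|\xi|^2-k^2)^{1/2}$.
\begin{itemize}
\item[(i)] We have $a\gamma Dw\equiv i\kappa a\gamma w$.
\item[(ii)] If $a\gamma w=O_\Gamma(h^\nu)$ with $\nu\in\{0,\frac12\}$, then $w_a=O(h^{\nu+1/2})$.
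\end{itemize}
\end{lem}

\begin{proof}
Let $K(y)$ be the quantization of a real symbol of order one which is $\geq c\langle\xi\rangle$ and equals
$\sqrt{-r}$ on $\supp(\chi a)$. Put $W=w_a$ and $Z=(h\partial_y+K)W$. Then
$$
  (-h\partial_y+K)Z=(D^2+K^2)W+O(h)=O(h).
$$
We pair this equation with $Z$ in $L^2(\Gamma\times\R_+)$. G\r{a}rding's inequality gives
$h\|\gamma Z\|^2+\|Z\|^2\les h\|Z\|$, so that $\|Z\|\les h$ and $\|\gamma Z\|\les h^{1/2}$. Pairing the definition
of $Z$ with $W$ gives $\|W\|^2\les h\|\gamma W\|^2+h\|W\|$. Replacing $a$ by $a\langle\xi\rangle^j$, we obtain the
corresponding bounds for all tangential derivatives. In particular $\gamma Z\equiv0$, which is (i). In (ii) the
normal derivatives are controlled by $h\partial_yW=Z-KW$ and $D^2W=RW+O(h)$.
\end{proof}

Now let $L\in\{\Lf,\Lc,\Ls\}$. By a \emph{cluster} we mean a family $u\in\ran\Pi_{1/h}(L)$ with
$\|u\|_{L^2}\leq1$. Elliptic regularity gives $\|u\|_{H^{j+2}}\les\|Lu\|_{H^j}+\|u\|_{L^2}$,
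see~\cite[Chapter~4]{McL} and~\cite[Chapter~IV]{Gal}. Together with the spectral theorem this yields
\begin{equation}\label{eq:cluster}
  u=O(1),\qquad(h^2L-1)u=O(h).
\end{equation}
In the Lam\'e case we put $k_P^2:=\rho/(\lambda+2\mu)$ and $k_S^2:=\rho/\mu$. We have $k_P<k_S$ because
$\lambda+\mu>0$. Define
\begin{equation}\label{eq:def}
  \phi:=k_P^{-2}\,\zeta\cdot u,\qquad\omega_{ij}:=\zeta_iu_j-\zeta_ju_i,\qquad
  v_j:=k_S^{-2}\sum_i\zeta_i\omega_{ij}.
\end{equation}
Since $h^2Lu=k_P^{-2}\zeta(\zeta\cdot u)+k_S^{-2}(\zeta^2u-\zeta(\zeta\cdot u))+O(h)$, we get
\begin{equation}\label{eq:dec}
  u=\zeta\phi+v+O(h),\qquad\zeta\cdot v=O(h).
\end{equation}
Taking the divergence and the curl of the first identity shows that $\phi$ is a $k_P$-wave and that the
$\omega_{ij}$ are $k_S$-waves. Hence the components of $v$ are $k_S$-waves.

In the Stokes case we define $\omega$ and $v$ by~\eqref{eq:def} with $k_S=1$, so $v=\zeta^2u$. We have
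$\Ls u=-\Delta u+\nabla\pi$ for some pressure $\pi$, and therefore
\begin{equation}\label{eq:decStokes}
  u=v+z+O(h),\qquad z:=h^2\nabla\pi=O(1).
\end{equation}
The divergence and the curl of $z$ vanish. So $z$ is harmonic, and $\omega_{ij}$, $v_j$ are $1$-waves.

\medskip

Finally we rewrite the boundary condition for $\Lf$. Let $\psi:=N\cdot v$ and $v':=v-\psi N$, which are
$k_S$-waves. We use the notation
$$
  m:=k_S^2-2|\xi|^2,\qquad r_\bullet:=k_\bullet^2-|\xi|^2,\qquad
  \kappa_\bullet:=\sqrt{-r_\bullet}\qquad(\bullet=P,S),
$$
and we omit $\gamma$ in relations involving $\equiv$. The traction, multiplied by $-ih/\mu$, is
\begin{equation}\label{eq:traction}
  \frac\lambda\mu(\zeta\cdot u)N+Du+\sum_jN_j\zeta u_j .
\end{equation}
It vanishes on $\Gamma$, where $\zeta$ acts as $\xi+ND$. From~\eqref{eq:dec} and
$\frac\lambda\mu k_P^2=k_S^2-2k_P^2$ we obtain
$$
  (k_S^2-2k_P^2)\phi N+(\xi+ND)(2D\phi+\psi)+Dv\equiv0 .
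$$
In view of $D^2\phi\equiv r_P\phi$, the normal and the tangential part read
\begin{align}
  m\phi+2D\psi&\equiv0,\label{eq:B1}\\
  Dv'+\xi(2D\phi+\psi)&\equiv0.\label{eq:B2}
\end{align}
Moreover $D(\zeta\cdot v)=O(h)$ gives $\xi\cdot Dv'\equiv-D^2\psi\equiv-r_S\psi$. So the scalar product
of~\eqref{eq:B2} with $\xi$ is
\begin{equation}\label{eq:B3}
  2|\xi|^2D\phi-m\psi\equiv0 .
\end{equation}

\section{Proof of Theorem~\ref{thm:free}, Theorem~\ref{thm:clamped} and Corollary~\ref{cor}}\label{sec:main}

We rely on three results from the literature. The first one is proved in~\cite{So88}
and~\cite[Theorem~5.1.1]{SoBook} for $d\geq2$, and it is elementary for $d=1$.

\begin{thm}[Sogge]\label{thm:Sogge}
Let $L\geq0$ be the Laplace--Beltrami operator of a compact $d$-dimensional Riemannian manifold without boundary,
let $2\leq p\leq\infty$ and $\delta_d(p):=\max\{\frac{d-1}2\beta,\,d\beta-\frac12\}$. Then
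$$
  0<\limsup_{\tau\to\infty}\tau^{-\delta_d(p)}\|\Pi_\tau(L)\|_{L^2\to L^p}<\infty .
$$
\end{thm}

The second one is a special case of~\cite[(1.4), (1.5)]{SS07} for $n=2$ and of~\cite[Theorem~1.1]{GZZ} for
$n\geq3$. The ranges $n=3$, $p\geq5$ and $n\geq4$, $p\geq4$ are already contained in~\cite[Theorem~7.1]{SS07}.

\begin{thm}[Smith--Sogge, Gao--Zhang--Zhang]\label{thm:scalar}
Let $k\in C^\infty(\ov\Omega)$ be positive and let $L=-k^{-2}\Delta$ in $L^2(\Omega,k^2dx)$ with Dirichlet or
Neumann conditions. Then~\eqref{eq:W} holds for $2\leq p\leq\infty$.
\end{thm}

For the third one see~\cite{CK} and~\cite[Lemma~3.1]{SS00}.

\begin{thm}[Christ--Kiselev]\label{thm:CK}
Let $X,Y$ be Banach spaces, let $K(t,t')$ be a continuous compactly supported function with values in the bounded
operators from $X$ to $Y$, and let $2<q<\infty$. If $f\mapsto\int_\R K(t,t')f(t')\,dt'$ has norm $C$ from
$L^2(\R;X)$ to $L^q(\R;Y)$, then $f\mapsto\int_{-\infty}^tK(t,t')f(t')\,dt'$ has norm at most $c_qC$.
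\end{thm}

The passage from clusters to quasimodes is standard.

\begin{lem}\label{lem:sum}
Let $L\geq0$ be self-adjoint with $\|\Pi_j(L)\|_{L^2\to L^p}\les(1+j)^\sigma$ for $j\in\N_0$. Let $l\in\N_0$,
$0\leq\sigma<2l+\frac32$ and $J=(1+h^2L)^l$. Then all $u$ in the domain of $L^{l+1}$ satisfy
$$
  \|u\|_{L^p}\les h^{-\sigma}\big(\|Ju\|_{L^2}+h^{-1}\|J(h^2L-1)u\|_{L^2}\big).
$$
If $\sigma>0$ and $\|\Pi_j(L)\|_{L^2\to L^p}=o(j^\sigma)$, then $h^{-\sigma}$ may be replaced by $o(h^{-\sigma})$.
\end{lem}

\begin{proof}
Write $u=\sum_j\Pi_j(L)u$ and use the Cauchy--Schwarz inequality together with
$$
  \sum_{j\geq0}\frac{(1+j)^{2\sigma}}{(1+hj)^{4l}\,\big(1+|j-h^{-1}|(1+hj)\big)^2}\les h^{-2\sigma}.
$$
The second claim follows because each fixed term of this sum tends to $0$ with $h$.
\end{proof}

From now on we fix $q:=q_n$ and $s:=\sigma_W(q)=n\beta(q)-\frac12\in(0,\frac12)$. We call $w$ \emph{good} if
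$w=O(1)$ and $\|\zeta^\alpha w\|_{L^q}\les h^{-s}$ for all $\alpha$. Good functions satisfy~\eqref{eq:tame}, by
interpolation for $p\leq q$ and by Sobolev's inequality for $p\geq q$. So Theorem~\ref{thm:tame} says that tame
waves and Neumann waves are good. Since $n\beta(q)\leq1$, we also have
\begin{equation}\label{eq:Sob}
  \|w\|_{L^q}\les h^{-s-1/2}\|w\|_{H^1_h}.
\end{equation}
In particular, every function that is $O(h^{1/2})$ is good.

\medskip

For $\Lc$ and $\Ls$ one trace estimate suffices. It is proved in Section~\ref{sec:clamped}.

\begin{prop}\label{prop:clamped}
Clusters of $\Lc$ and $\Ls$ satisfy $\gamma\zeta_iu_j=O_\Gamma(1)$ for all $i,j$.
\end{prop}

For $\Lf$ we distinguish three ranges of tangential frequencies. In the next three propositions $u$ is a cluster
of $\Lf$, the functions $\phi,v$ are given by~\eqref{eq:def}, and $\lambda$ is as in Theorem~\ref{thm:free}. For
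small frequencies the shear waves meet the boundary transversally.

\begin{prop}\label{prop:small}
If $a\in C_c^\infty(\{|\xi|<k_S\})$, then $\phi_a$ and $v_a$ are good.
\end{prop}

For intermediate frequencies they are close to grazing.

\begin{prop}\label{prop:inter}
There is $\eps>0$ such that $\phi_a$ and $v_a$ are good for all symbols $a$ supported in
$K_\eps:=\{(1-\eps)k_S\leq|\xi|\leq(1+\eps)k_S\}$.
\end{prop}

The large frequencies contain the Rayleigh waves.

\begin{prop}\label{prop:large}
Let $a$ be a symbol supported in $\{|\xi|\geq(1+\eps')k_S\}$ for some $\eps'>0$. Then for all $\alpha$ and
$2\leq p\leq\infty$
$$
  \|\zeta^\alpha\phi_a\|_{L^p}+\|\zeta^\alpha v_a\|_{L^p}\les h^{-\sigma_R(p)} .
$$
\end{prop}

These three results are proved in Sections~\ref{sec:small}--\ref{sec:large}. The examples for small $p$ are
constructed in Section~\ref{sec:sharp}.

\begin{prop}\label{prop:sharp}
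In each of the following cases there are a sequence $h\to0$ and functions $u$ in the domain of $L$ such that
$\|u\|_{L^2}+h^{-1}\|(h^2L-1)u\|_{L^2}\les1$ and $\|u\|_{L^p}\gtrsim h^{-\sigma}$.
\begin{itemize}
\item[(i)] $L=\Lf$, $2<p<\infty$ and $\sigma=\sigma_R(p)$.
\item[(ii)] $\Omega$ is a ball, $L=\Ls$ or $L=\Lc$ with constant coefficients, $2<p\leq q_n$ and
$\sigma=\sigma_W(p)$.
\end{itemize}
\end{prop}

\noindent\textbf{Proof of Theorem~\ref{thm:free} and Theorem~\ref{thm:clamped}.}
For bounded $\tau$ the estimates follow from elliptic regularity. For large $\tau=1/h$ we may choose a function
attaining the operator norm, so it suffices to estimate an arbitrary cluster $u$.

Let $L=\Lf$. Choose symbols $a_1+a_2+a_3=1$ to which Propositions~\ref{prop:small},~\ref{prop:inter}
and~\ref{prop:large} apply, respectively. Then $\phi=(1-\chi)\phi+\sum_i\phi_{a_i}$, and likewise for $v$. The
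waves $(1-\chi)\phi$ and $(1-\chi)v$ are tame and hence good. Since $\sigma_W\leq\sigma_R$,
formula~\eqref{eq:dec} gives $\|\zeta^\alpha u\|_{L^p}\les h^{-\sigma_R(p)}$ for all $\alpha$.

Let $L=\Lc$. By Proposition~\ref{prop:clamped} the waves $\phi$ and $\omega_{ij}$ are tame. So $u$ is good by
Theorem~\ref{thm:tame},~\eqref{eq:def} and~\eqref{eq:dec}.

Let $L=\Ls$. Again the $\omega_{ij}$ are tame. By Lemma~\ref{lem:Rellich}~(i), $v$ is tame and hence good.
From~\eqref{eq:decStokes} and $\gamma u=0$ we get $\gamma z=O_\Gamma(1)$. As $z$ is harmonic,
$$
  \|\partial^\alpha z\|_{L^q(\Omega)}\les\|z\|_{H^{|\alpha|+s+1/2}(\Omega)}
  \les\|\gamma z\|_{H^{|\alpha|+s}(\Gamma)}\les h^{-|\alpha|-s}.
$$
So $z$ and $u$ are good. This proves all upper bounds.

We turn to sharpness. The domain $\Omega$ contains the disjoint supports of $\gtrsim\tau^n$ translates of a
divergence-free test function dilated to the scale $C/\tau$. By the min-max principle, each of the three
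operators has $\gtrsim\tau^n$ eigenvalues below $\tau^2$. So $\rank\Pi_\tau(L)\gtrsim\tau^{n-1}$ along a sequence
$\tau\to\infty$. Since $\rank\Pi_\tau(L)\les\|\Pi_\tau(L)\|^2_{L^2\to L^\infty}$, there is a cluster with
$\|u\|_{L^\infty}\gtrsim h^{-(n-1)/2}$. We have just shown that $\|h\nabla u\|_{L^\infty}\les h^{-(n-1)/2}$. Hence
$|u|\gtrsim h^{-(n-1)/2}$ on a set of measure $\gtrsim h^n$, and $\|u\|_{L^p}\gtrsim h^{1/2-n\beta}$. This
settles all $p$ for which the exponent equals $n\beta-\frac12$. The case $p=2$ is trivial. In the remaining cases
the exponent lies in $(0,\frac12]$, and the claim follows from Proposition~\ref{prop:sharp} and the second part
of Lemma~\ref{lem:sum} with $l=0$. \qed

\medskip

\noindent\textbf{Proof of Corollary~\ref{cor}.}
(i) A cluster satisfies $u=O(1)$, $(\zeta^4-1)u=O(h)$ and $\gamma u=\gamma Du=0$. Let $X$ be a real vector field
with $X=-N$ on $\Gamma$. On $\Gamma$ we have $Xu=0$ and $X^2u=\Delta u$. So Green's formula gives, up to terms of
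size $\les\|u\|_{H^2}^2$,
$$
  \Real\int_\Omega\Delta^2u\,X\ov u=\frac12\int_\Omega X|\Delta u|^2-\int_\Gamma|\Delta u|^2
  =-\frac12\int_\Gamma|\Delta u|^2 .
$$
The equation and $|\Real\int_\Omega u\,X\ov u|\les1$ now imply $\|\gamma\zeta^2u\|_{L^2}\les1$. The properties of
$u$ used here are preserved by $hX'$ for any vector field $X'$ tangent to $\Gamma$. Hence
$\gamma\zeta^2u=O_\Gamma(1)$, and $w:=(\zeta^2+1)u$ is a tame $1$-wave. The function $e:=(\zeta^2-1)u$ satisfies
$(\zeta^2+1)e=O(h)$ and $\gamma e=O_\Gamma(1)$. Coercivity and elliptic regularity, applied to
$e-\eta(y/h)\gamma e$, give $e=O(h^{1/2})$. So $u=\frac12(w-e)$ is good.

(ii) By elliptic regularity for transmission problems~\cite[Chapter~4]{McL}, a cluster $u$ is a
$\sqrt\rho$-wave on each component of $\Omega\setminus\Sigma$. Its trace $f$ on a component $\Sigma_0$ of
$\Sigma$ is the same from both sides, and so is its gradient. We apply~\eqref{eq:Rellich} on both sides of
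$\Sigma_0$ to $u_a$ with $a=\langle\xi\rangle^j$ and subtract. This gives
$|\int_{\Sigma_0}(\rho_+-\rho_-)|\Op(a)f|^2|\les1$. The jump $\rho_+-\rho_-$ has a fixed sign on $\Sigma_0$, so
$u$ is tame on each component of $\Omega\setminus\Sigma$ and Theorem~\ref{thm:tame} applies. \qed

\section{Proof of Theorem~\ref{thm:tame}}\label{sec:tame}

Derivatives of tame waves are tame by Lemma~\ref{lem:Rellich}. If $w$ is a Neumann wave, then its tangential
derivatives are Neumann waves and $Dw$ is tame, so $\zeta_iw$ is a sum of waves of both types. It therefore
suffices to prove
\begin{equation}\label{eq:goal}
  \|w\|_{L^q(\Omega)}\les h^{-s}.
\end{equation}
By Theorem~\ref{thm:scalar} and Lemma~\ref{lem:sum},
\begin{equation}\label{eq:Q}
  \|w\|_{L^q}\les h^{-s}[w]\qquad\text{if }w\in H^2(\Omega)\text{ and }\gamma w=0\text{ or }\gamma Dw=0 .
\end{equation}
This gives~\eqref{eq:goal} for all waves with $\gamma w\equiv0$ or $\gamma Dw\equiv0$. Indeed, we may subtract
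$\eta(y/h)\gamma w$ or $i(y/h)\eta(y/h)\gamma Dw$, respectively, and this term is $O(h)$.

Now let $w$ be tame. By a finite partition of unity, it remains to estimate the tame waves $w_a$ in three cases:
$a$ is supported in $\{|\xi|\geq2k\}$, or in $\{|\xi|\leq k/2\}$, or in a small neighbourhood of a point
$(x_0,\xi_0)$ with $\xi_0\neq0$. In the first case $w_a=O(h^{1/2})$ by Lemma~\ref{lem:ev}, and we are done.

In the second case choose $a'\in C_c^\infty(\{|\xi|<k\})$ with $a'=1$ on $\supp a$. Let $\Lambda(y)$ be a
symmetric quantization of a compactly supported real symbol that equals $\sqrt r$ on $\supp(\chi a')$. Define
unitary operators $U_\pm(y)$ in $L^2(\Gamma)$ by $DU_\pm=\pm\Lambda U_\pm$ and $U_\pm(0)=I$. As
$\|\gamma w_a\|_{L^2}\les1$, the function
$$
  Z:=\tfrac12\chi(y)\Op(a')\big(U_+(y)+U_-(y)\big)\gamma w_a
$$
is $O(1)$. It is a $k$-wave because $\Op(a')\Lambda^2-R\Op(a')$ is $h$ times an operator of order $-\infty$. We
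have $\gamma DZ=0$ and $\gamma(w_a-Z)\equiv0$. So~\eqref{eq:goal} holds for $Z$ and for $w_a-Z$.

The third case contains the grazing directions. We treat it in four steps.

\medskip

\noindent\emph{Step 1: An evolution equation.}
Let $t$ be a real function on $\Gamma$ with $dt(x_0)=\xi_0$, extended independently of $y$. The vector field
$X=\nabla t/|\nabla t|^2$ satisfies $Xt=1$ and $Xy=0$. So there are coordinates
$(t,x',y)\in\R\times\R^{n-2}\times\R_+$ near $x_0$ with $\partial_t=X$, and $\nabla t$ is orthogonal to the
gradients of the other coordinates. We multiply $w_a$ by a cutoff supported in this chart, which changes it by
$O(h)$, and call the result $W$. Then $f:=\gamma W=O_\Gamma(1)$ and
\begin{equation}\label{eq:evol}
  (T-Q(t))W=O(h),\qquad T:=(hD_t)^2,\quad Q(t):=c+h^2\sum_{i,j}\partial_i\,g^{ij}\partial_j .
\end{equation}
Here $D_t=-i\partial_t$, the indices refer to the variables $(x',y)$, the coefficients are real, and $(g^{ij})$
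is positive definite. We extend $c$ and $g^{ij}$ with these properties to $\R^n_+$, constant outside a compact
set.

We realize $Q(t)$ as a self-adjoint operator in $\mathcal H:=L^2(\R^{n-1}_+)$ with the $t$-independent domain
$H^2\cap H^1_0$. Elliptic regularity gives, for $z$ in a bounded set and uniformly in $t$ and $h$,
\begin{equation}\label{eq:res}
  \|\partial_t^j(Q(t)-z)^{-1}\|_{\mathcal H\to H^2_h}\les|\Imag z|^{-j-1}.
\end{equation}
By the Helffer--Sj\"ostrand formula~\cite[Chapter~14]{Zw} it follows that
\begin{equation}\label{eq:FQ}
  \|\partial_t^jF(Q(t))\|_{\mathcal H\to H^2_h}\les1\qquad\text{for all }F\in C_c^\infty(\R),\ j\in\N_0 .
\end{equation}

\noindent\emph{Step 2: Spectral localization.}
The symbol $\xi\cdot X$ of $hD_t$ equals $1$ at $(x_0,\xi_0)$, so it is close to $1$ on $\supp(\chi a)$. Choose
a real $G\in C_c^\infty((0,\infty))$ with $G=1$ on $[\frac12,2]$. For fixed $y$, the variables $(t,x')$ are
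coordinates on $\Gamma$ that depend smoothly on $y$. The pseudodifferential calculus in these coordinates gives
$G(T)W=W+O(h)$. We claim that
\begin{equation}\label{eq:loc}
  \|W-G(Q)W\|_{H^1_h(\R^n_+)}\les h^{1/2}.
\end{equation}
Put $W_0:=W-\eta(y/h)f(t,x')$. Then $W-W_0=O(h^{1/2})$ and $(T-Q)W_0=O(h^{1/2})$, and $W_0(t)$ lies in the domain
of $Q(t)$. With $R_z:=(Q-z)^{-1}$ we have
$$
  R_zW_0-(T-z)^{-1}W_0=(T-z)^{-1}\big(R_z(T-Q)W_0+[T,R_z]W_0\big).
$$
Here $[T,R_z]=-h^2(\partial_t^2R_z)-2h(\partial_tR_z)h\partial_t$, and $(T-z)^{-1}$ commutes with all
derivatives. By~\eqref{eq:res}, the right hand side has $H^1_h$ norm $\les h^{1/2}|\Imag z|^{-5}$. The
Helffer--Sj\"ostrand formula yields $\|G(Q)W_0-G(T)W_0\|_{H^1_h}\les h^{1/2}$. Since $G(Q)$ and $G(T)$ are
uniformly bounded on $H^1_h$, we obtain~\eqref{eq:loc}.

Let $\theta$ be a real cutoff with $\theta=1$ on $\supp W$, supported where the coefficients of $Q$ are the
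original ones. By~\eqref{eq:loc} and~\eqref{eq:Sob} it remains to show
\begin{equation}\label{eq:Y}
  \|\theta Y\|_{L^q}\les h^{-s},\qquad Y:=G(Q)W .
\end{equation}

\noindent\emph{Step 3: Free solutions.}
Choose a real $F\in C_c^\infty((0,\infty))$ with $F(z)=\sqrt z$ on an open interval $I\supset\supp G$. Put
$\Lambda(t):=F(Q(t))$ and define unitary operators $U_\pm(t)$ in $\mathcal H$ by
$$
  hD_tU_\pm=\pm\Lambda U_\pm,\qquad U_\pm(0)=\mathrm{id}.
$$
Let $\Psi\in C_c^\infty(I)$, $g\in\mathcal H$ and $V(t):=\Psi(Q(t))U_\pm(t)g$. By~\eqref{eq:FQ} and
$\Psi(Q)\Lambda^2=Q\Psi(Q)$ we have, uniformly in $t$,
$$
  \sum_{j\leq2}\|(hD_t)^jV(t)\|_{H^2_h}+h^{-1}\|(T-Q)V(t)\|_{\mathcal H}\les\|g\|_{\mathcal H}.
$$
So $\theta V$ is an element of $H^2(\Omega)\cap H^1_0(\Omega)$ with $[\theta V]\les\|g\|_{\mathcal H}$.
From~\eqref{eq:Q} we get
\begin{equation}\label{eq:hom1}
  \|\theta\,\Psi(Q)U_\pm g\|_{L^q(\R^n_+)}\les h^{-s}\|g\|_{\mathcal H}.
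\end{equation}
Define $M(t):\mathcal H\to L^2(\R^{n-2})$ by $M(t)g:=h\partial_yG(Q(t))g|_{y=0}$, where $L^2(\R^0)=\C$.
Then~\eqref{eq:Rellich}, applied to $\theta V$ with $\Psi=G$, gives
\begin{equation}\label{eq:hom2}
  \|\theta\,MU_\pm g\|_{L^2(\R^{n-1})}\les\|g\|_{\mathcal H}.
\end{equation}

\noindent\emph{Step 4: Duhamel's formula.}
Let $QW$ denote the differential expression applied to $W$, and let $f_1:=g^{yy}f$. For $\varphi$ in the domain
of $Q(t)$, Green's formula reads
$$
  \skp{QW(t)}{\varphi}-\skp{W(t)}{Q\varphi}=h\int_{y=0}f_1\,\ov{h\partial_y\varphi}\,dx' .
$$
The choice $\varphi=G(Q)g$ shows that $G(Q)QW=\Lambda^2Y+hM^*f_1$. Put $Y_\pm:=(hD_t\pm\Lambda)Y$.
By~\eqref{eq:evol} and~\eqref{eq:FQ},
$$
  (hD_t\mp\Lambda)Y_\pm=h\,(M^*f_1+E_\pm),\qquad\|E_\pm\|_{L^2(\R;\mathcal H)}\les1 .
$$
All these functions vanish for $t$ outside a fixed interval, so
$$
  Y_\pm(t)=i\int_{-\infty}^tU_\pm(t)U_\pm(t')^*\big(M(t')^*f_1(t')+E_\pm(t')\big)\,dt'.
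$$
Choose $\Psi\in C_c^\infty(I)$ with $\Psi(z)=1/(2\sqrt z)$ on $\supp G$. Then $Y=\Psi(Q)(Y_+-Y_-)$. By
Minkowski's inequality and~\eqref{eq:hom1}, the terms $E_\pm$ contribute $\les h^{-s}$ to $\|\theta Y\|_{L^q}$.
Since $f_1=\theta f_1$, the remaining terms are $i\int_{-\infty}^tK_\pm(t,t')f_1(t')\,dt'$ up to sign, where
$$
  K_\pm(t,t'):=\theta\,\Psi(Q(t))U_\pm(t)\,U_\pm(t')^*M(t')^*\,\theta .
$$
The operator $\int_\R K_\pm(t,t')\,\cdot\,dt'$ is the operator in~\eqref{eq:hom1} composed with the adjoint of
the operator in~\eqref{eq:hom2}. Its norm from $L^2(\R;L^2(\R^{n-2}))$ to $L^q(\R;L^q(\R^{n-1}_+))$ is therefore
$\les h^{-s}$. As $q>2$ and $\|f_1\|_{L^2}\les1$, Theorem~\ref{thm:CK} gives~\eqref{eq:Y}. \qed

\section{Proof of Proposition~\ref{prop:clamped}}\label{sec:clamped}

In both cases we have $u,z=O(1)$, $\gamma u=0$ and
\begin{equation}\label{eq:both}
  \mu\zeta^2u+\mu'\zeta(\zeta\cdot u)+z-\rho u=O(h).
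\end{equation}
For $\Lc$ this holds with $\mu'=\lambda+\mu>0$ and $z=0$. For $\Ls$ it holds with $\mu=\rho=1$ and $\mu'=0$, and
in addition
\begin{equation}\label{eq:divcurl}
  \zeta\cdot u=O(h),\qquad\zeta_iz_j-\zeta_jz_i=O(h).
\end{equation}
All these properties persist if we apply $hX'$ to $u$ and $z$, where $X'$ is a vector field tangent to $\Gamma$.
So it is enough to deduce from them that $\|\gamma\zeta_iu_j\|_{L^2(\Gamma)}\les1$.

Let $X=\sum_jX_j\partial_j$ be a real vector field with $X=-N$ on $\Gamma$. We multiply~\eqref{eq:both} by
$X\ov u$, integrate and take real parts. We write $\sim$ for equality up to terms bounded in $h$. The right hand
side contributes $\sim0$ because $\|Xu\|_{L^2}\les h^{-1}$, and
$\Real\int\rho u\cdot X\ov u=\frac12\int\rho X|u|^2\sim0$. Put $e:=\mu|h\nabla u|^2+\mu'|h\dv u|^2$. On $\Gamma$
we have $\partial_ju=X_jXu$, so integration by parts gives
$$
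  \Real\int_\Omega\big(\mu\zeta^2u+\mu'\zeta(\zeta\cdot u)\big)\cdot X\ov u
  \sim\frac12\int_\Omega Xe-\int_\Gamma e\sim-\frac12\int_\Gamma e .
$$
In the Stokes case, $\gamma u=0$ and~\eqref{eq:divcurl} imply, with summation over $i$ and $j$,
$$
  \int_\Omega z_iX_j\partial_j\ov u_i\sim-\int_\Omega X_j(\partial_jz_i)\ov u_i
  \sim-\int_\Omega X_j(\partial_iz_j)\ov u_i\sim\int_\Omega X_jz_j\dv\ov u\sim0 .
$$
Hence $\int_\Gamma e\les1$, as required. \qed

\section{Proof of Proposition~\ref{prop:small}}\label{sec:small}

By Lemma~\ref{lem:Rellich}~(ii), $v_a$ is tame and hence good. The same lemma gives
\begin{equation}\label{eq:psi}
  a\gamma\psi,\ a\gamma D\psi=O_\Gamma(1)\qquad\text{for all }a\in C_c^\infty(\{|\xi|<k_S\}).
\end{equation}
To treat $\phi_a$ we use a partition of unity. We may assume that $\supp a$ lies over one component of $\Gamma$
and is contained in $\{|\xi|<k_P\}$, in $\{|\xi|>k_P\}$, or in a small neighbourhood of $\{|\xi|=k_P\}$.

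In the first case $\phi_a$ is tame by Lemma~\ref{lem:Rellich}~(ii). In the second case,
Lemma~\ref{lem:ev}~(i) and~\eqref{eq:B3} give
\begin{equation}\label{eq:phipsi}
  a\phi\equiv\frac{am}{2i|\xi|^2\kappa_P}\,\psi,
\end{equation}
so $\phi_a$ is tame by~\eqref{eq:psi}. In the third case we use $m=\frac\lambda\mu k_P^2+2r_P$. If $\lambda$ has
no zero on the component, then $m\neq0$ on $\supp a$. Now~\eqref{eq:B1} gives $a\phi\equiv-2am^{-1}D\psi$, and
$\phi_a$ is tame again.

It remains to consider the third case when $\lambda=0$ on the component. Then~\eqref{eq:B3} becomes
$$
  aD\phi\equiv r_Pf,\qquad f:=a|\xi|^{-2}\gamma\psi=O_\Gamma(1).
$$
We construct a tame wave with trace $f$ from a damped problem, as in~\cite[Lemma~3.3]{BSW}. Let $w$ solve
$$
  (\zeta^2-k_P^2-ih)w=0\quad\text{in }\Omega,\qquad\gamma w=f .
$$
Multiplying by $\ov w$ and taking first the imaginary and then the real part, we find
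$\|w\|_{H^1_h}^2\les\|\gamma Dw\|_{L^2}\|f\|_{L^2}$. On the other hand,~\eqref{eq:Rellich} gives
$\|\gamma Dw\|_{L^2}\les\|w\|_{H^1_h}+1$. So $\|w\|_{H^1_h}\les1$, and elliptic regularity for $w-\eta(y/h)f$
shows that $w=O(1)$. Thus $w$ is a tame $k_P$-wave, and so is $Dw$. Because of $D^2w\equiv r_Pf$, the difference
$\phi_a-Dw$ is a Neumann wave. By Theorem~\ref{thm:tame}, $\phi_a$ is good in all cases. \qed

\section{Proof of Proposition~\ref{prop:inter}}\label{sec:inter}

Fix $\eps_0>0$ such that $|\xi|>k_P$ and $m\neq0$ on $K_{\eps_0}$, and let $\supp a\subset K_\eps$ with
$2\eps\leq\eps_0$. Then~\eqref{eq:phipsi} holds, and~\eqref{eq:B1} gives $a\phi\equiv-2am^{-1}D\psi$. Hence
$f:=a\gamma\psi$ and $g:=a\gamma D\psi$ satisfy
$$
  f\equiv c\,g,
$$
where $c\in C_c^\infty(T^*\Gamma)$ is a fixed symbol equal to $-4i|\xi|^2\kappa_Pm^{-2}$ on $K_{\eps_0}$. With
norms in $L^2(\Gamma)$ it follows that
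$$
  \|f\|^2\leq C_0\|g\|^2+C_a ,
$$
where $C_0$ does not depend on $a$ and $\eps$. On $\supp a$ the symbol $r_S$ agrees with a compactly supported
symbol $\tilde r$ such that $\sup|\tilde r|\leq C_1\eps$, where $C_1$ does not depend on $a$ and $\eps$ either. We
have $R(0)f\equiv\tilde rf$, and $\|\Op(\tilde r)\|_{L^2\to L^2}\leq2C_1\eps$ for small $h$.
Applying~\eqref{eq:Rellich} to $\psi_a$ and using $\|f\|\les h^{-1/2}$ for the error term, we get
$$
  \|g\|^2\leq2C_1\eps\|f\|^2+C_a .
$$
We fix $\eps$ with $2C_0C_1\eps<1$. Then $\|f\|+\|g\|\les1$. This holds for every symbol supported in $K_\eps$, in
particular for $a\langle\xi\rangle^j$. So $\psi_a$, $(D\psi)_a$ and, by~\eqref{eq:phipsi}, $\phi_a$ are tame for
all such $a$.

We have $v_a=v'_a+\psi_aN+O(h)$, so only $v'_a$ is left. From~\eqref{eq:B2} and~\eqref{eq:B3},
$$
  aDv'\equiv-a\xi\Big(\frac m{|\xi|^2}+1\Big)\psi=-\frac{a\xi}{|\xi|^2}\,r_S\psi
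  \equiv-\frac{a\xi}{|\xi|^2}\,D^2\psi .
$$
Thus the components of $v'_a+(D\psi)_{a\xi/|\xi|^2}$ are Neumann waves; they describe the horizontally polarized
shear wave. The second summand is tame, so $v'_a$ is good by Theorem~\ref{thm:tame}. \qed

\section{Proof of Proposition~\ref{prop:large}}\label{sec:large}

Here Lemma~\ref{lem:ev} applies to both kinds of waves. For every symbol $a$ supported in
$\{|\xi|\geq(1+\eps')k_S\}$, the relations~\eqref{eq:B1}--\eqref{eq:B3} become
\begin{equation}\label{eq:sys}
\begin{gathered}
  a(m\phi+2i\kappa_S\psi)\equiv0,\qquad a(2i|\xi|^2\kappa_P\phi-m\psi)\equiv0,\\
  ia\kappa_Sv'\equiv-a\xi(2i\kappa_P\phi+\psi).
\end{gathered}
\end{equation}
Eliminating $\psi$ we find $a\mathcal R\phi\equiv0$, where
$$
  \mathcal R:=m^2-4|\xi|^2\kappa_P\kappa_S
$$
is the Rayleigh determinant. We recall the classical description of its zeros. With
$\vartheta:=k_S^2/|\xi|^2\in(0,1)$ and $c:=k_P^2/k_S^2\in(0,1)$,
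$$
  \mathcal R=|\xi|^4F(\vartheta),\qquad F(\vartheta):=(2-\vartheta)^2-4\sqrt{(1-\vartheta)(1-c\vartheta)} .
$$
The function $F$ is strictly convex on $[0,1]$, with $F(0)=0$, $F'(0)=2c-2<0$ and $F(1)=1$. So it has exactly one
zero $\vartheta_R\in(0,1)$. This zero is simple and depends smoothly on $x\in\Gamma$. We may write
$F=\vartheta(\vartheta-\vartheta_R)F_1$, where $F_1$ is smooth and positive on $\Gamma\times[0,1)$. With
$k_R^2:=k_S^2/\vartheta_R$ this means
\begin{equation}\label{eq:factor}
  \mathcal R=-k_S^4F_1\,b,\qquad b:=k_R^{-2}|\xi|^2-1 .
\end{equation}
Since $a/F_1$ is a symbol, we obtain $ab\phi\equiv0$. By~\eqref{eq:sys} also $ab\psi\equiv0$ and $abv'\equiv0$,
hence $abv\equiv0$.

Let $L_\Gamma\geq0$ be the Laplace--Beltrami operator on $\Gamma$ for $k_R^2$ times the induced metric. The
operator $B:=h^2L_\Gamma-1$ has the principal symbol $b$. If $w$ is $\phi$ or a component of $v$, then
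Lemma~\ref{lem:ev}~(ii) with $\nu=\frac12$ gives $Bw_a=w_{ab}+O(h)=O(h)$. So every $W=\zeta^\alpha w_a$ satisfies
\begin{equation}\label{eq:BW}
  W=O(1),\qquad BW=O(h).
\end{equation}
By Theorem~\ref{thm:Sogge} and Lemma~\ref{lem:sum} there is $j$ such that
$$
  \|f\|_{L^p(\Gamma)}\les h^{-\delta_{n-1}(p)}\|f\|_*,\qquad
  \|f\|_*^2:=\|f\|^2_{H^j_h(\Gamma)}+h^{-2}\|Bf\|^2_{H^j_h(\Gamma)} .
$$
We apply this for each $y$ and then use the one-dimensional Sobolev inequality for functions with values in a
Hilbert space. By~\eqref{eq:BW},
\begin{align*}
  \|W\|_{L^p(\Omega)}&\les h^{-\delta_{n-1}(p)}\big\|\,\|W(\cdot,y)\|_*\big\|_{L^p(\R_+)}\\
  &\les h^{-\delta_{n-1}(p)-\beta}\Big(\int_0^\infty\|W\|_*^2+\|h\partial_yW\|_*^2\,dy\Big)^{1/2}
  \les h^{-\delta_{n-1}(p)-\beta}.
\end{align*}
This is the claim, because $\delta_{n-1}(p)+\beta=\sigma_R(p)$. \qed

\section{Proof of Proposition~\ref{prop:sharp}}\label{sec:sharp}

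(i) We keep the notation of Section~\ref{sec:large} and write $\delta=\delta_{n-1}(p)$. By
Theorem~\ref{thm:Sogge} there are a sequence $h\to0$ and functions $f\in\ran\Pi_{1/h}(L_\Gamma)$ with
$\|f\|_{L^2}=h^{-1/2}$ and $\|f\|_{L^p}\gtrsim h^{-1/2-\delta}$. Then $f=O_\Gamma(h^{-1/2})$ and $bf\equiv0$.
Choose $a\in C_c^\infty(\{|\xi|>k_S\})$ with $a=1$ near $\{b=0\}$, so that $af\equiv f$. For $Y\geq0$ put
$$
  U(Y):=e^{-\kappa_PY}(\xi+i\kappa_PN)
  +\frac{2i|\xi|^2\kappa_P}m\,e^{-\kappa_SY}\Big(N-\frac{i\kappa_S\xi}{|\xi|^2}\Big),
$$
with all coefficients evaluated on $\Gamma$. For frozen $(x,\xi)$ the two terms are the profiles of a pressure wave
and of a shear wave of frequency one in a half-space. Their traction~\eqref{eq:traction} at $Y=0$ is given by the
left hand sides of~\eqref{eq:B1} and~\eqref{eq:B2}. The normal part is $\mathcal R/m$, and the tangential part
vanishes because $\kappa_S^2+|\xi|^2=-m$. Define
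$$
  u:=\chi(y)\Op\big(aU(y/h)\big)f .
$$
The symbol $aU(Y)$ and its derivatives decay exponentially in $Y$, so $u=O(1)$. Freezing the coefficients at
$y=0$ produces errors with a factor $y=hY$, and the symbol calculus produces errors with a factor $h$. Hence
$(h^2L-1)u=O(h)$ for the differential expression $L$. By~\eqref{eq:factor} the trace of~\eqref{eq:traction} is
$\equiv am^{-1}\mathcal RNf\equiv0$. We remove it by adding a term $(y/h)\eta(y/h)g=O(h)$ with
$g=O_\Gamma(h^{1/2})$. This is possible because that term has the traction
$-i(g+\frac{\lambda+\mu}\mu(N\cdot g)N)$, which is an invertible function of $g$. Now $u$ lies in the domain of
$\Lf$.

We have $N\cdot U(0)=i\kappa_Pk_S^2/m\neq0$. So $N\cdot U(Y)\neq0$ on $\supp a$ for $0\leq Y\leq Y_0$, and
uniformly in these $Y$
$$
  f\equiv\Op\Big(\frac a{N\cdot U(Y)}\Big)\big(N\cdot u(\cdot,hY)\big).
$$
Operators with compactly supported symbols are uniformly bounded in $L^p(\Gamma)$. The error has $L^p$ norm
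$\les h^{1/2-(n-1)\beta}\leq h^{-\delta}$, which is negligible compared with $\|f\|_{L^p}$. Therefore
$\|u(\cdot,y)\|_{L^p(\Gamma)}\gtrsim h^{-1/2-\delta}$ for $0\leq y\leq hY_0$, and
$\|u\|_{L^p(\Omega)}\gtrsim h^{-\beta-\delta}=h^{-\sigma_R(p)}$.

\medskip

(ii) After scaling we may assume that $\Omega$ is the unit ball and $\rho=\mu=1$. From now on $r=|x|$. For large
$\ell\in\N$ let $\nu=\ell+\frac n2-1$, let $\tau=\nu+O(\nu^{1/3})$ be the first positive zero of the Bessel
function $J_\nu$, and let $h=1/\tau$. We start from the classical whispering gallery mode
$$
  w:=A(r)(x_1+ix_2)^\ell,\qquad A(r):=C_\ell\,r^{-\nu}J_\nu(\tau r),\qquad\|w\|_{L^2}=1,
$$
which is a Dirichlet eigenfunction of $-\Delta$ with eigenvalue $\tau^2$. Bessel's equation for
$g(r)=\sqrt rJ_\nu(\tau r)$ gives
\begin{equation}\label{eq:Bessel}
  \int_0^1|g'|^2+(\nu^2-\tfrac14)(r^{-2}-1)g^2\,dr=(\tau^2-\nu^2+\tfrac14)\int_0^1g^2\,dr
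  \les\nu^{4/3}\int_0^1g^2\,dr .
\end{equation}
Moreover $\int x_i^2|w|^2\les\ell^{-1}$ for $i\geq3$. So $\|w\|_{L^2(E)}\geq\frac12$, where
$$
  E:=\{x\in\Omega:\ 1-r\leq Ch^{2/3},\ |x_i|\leq Ch^{1/2}\text{ for }i\geq3\},\qquad|E|\les h^{(3n-2)/6}.
$$
By H\"older's inequality it suffices to find $u$ with the asserted $L^2$ bounds and $\|u\|_{L^2(E)}\gtrsim1$.

For $n\geq3$ we take $u=A(r)V$ with
$$
  V:=(x_1+ix_2)^\ell e_3-x_3(x_1+ix_2)^{\ell-1}(e_1+ie_2).
$$
The components of $V$ are harmonic and homogeneous of degree $\ell$, and $\dv V=x\cdot V=0$. Hence $\dv u=0$,
$-\Delta u=\tau^2u$ and $\gamma u=0$. So $u$ is an eigenfunction of both $\Lc$ and $\Ls$, with $u_3=w$ and
$\|u\|_{L^2}^2=1+\ell^{-1}$.

For $n=2$ we use polar coordinates $(r,\theta)$ and set $k_P:=0$ in the Stokes case. Let $\xi:=h\ell$, which
tends to $1$, and $\kappa:=(\xi^2-k_P^2)^{1/2}$. On $\Gamma$ we have $h\partial_rw=c\,e^{i\ell\theta}$, where
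$|c|\les1$ by~\eqref{eq:Rellich}. With $\nabla^\perp=(-\partial_2,\partial_1)$ we put
$$
  \phi:=\frac{ic}\xi\,r^{\kappa/h}e^{i\ell\theta},\qquad\psi:=w+\frac\kappa{\xi^2}\,hr\partial_rw,\qquad
  u:=h\nabla\phi+h\nabla^\perp\psi .
$$
The radial and angular components of $u$ are $h\partial_r\phi-i\xi\psi/r$ and $i\xi\phi/r+h\partial_r\psi$. Both
vanish on $\Gamma$, because $\partial_r(r\partial_rw)=0$ there. Furthermore
$$
  (h^2\Delta+1)\psi=-2h\kappa\xi^{-2}w,\qquad(h^2\Delta+k_P^2)\phi=k_P^2(1-r^{-2})\phi ,
$$
and both right hand sides have $H^1_h$ norm $\les h$. This gives $\|(h^2\Lc-1)u\|_{L^2}\les h$. In the Stokes
case $\phi$ is harmonic, so $\dv u=0$, and the term $h\nabla\phi$ is absorbed by the pressure. Thus
$\|(h^2\Ls-1)u\|_{L^2}\les h$ as well. Finally $\|u\|_{L^2}\les1$, $\|h\partial_r\phi\|_{L^2}\les h^{1/2}$ and,
by~\eqref{eq:Bessel}, $\|h\partial_rw\|_{L^2(E)}\les h^{1/3}$. So the radial component of $u$ is $-iw+o(1)$ in
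$L^2(E)$, and $\|u\|_{L^2(E)}\gtrsim1$. \qed

\end{document}
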